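# Permanent Cluster Synchrony in Systems of Phase Oscillators with Several Coupling Harmonics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study cluster synchrony in the continuum limit of noiseless phase oscillators with Lorentzian frequencies and coupling function $K\sin q\theta+\varepsilon h(\theta)$, where $h$ is any trigonometric polynomial. For every supercritical $K$, generic initial data that synchronize when $\varepsilon=0$, and small $\varepsilon$, we prove convergence at rate $t^{-2}$ to a uniformly rotating multibranch state. The data need not be close to any steady state. Up to a common rotation, every order parameter, including those that measure cluster asymmetry, stays within $\varepsilon\log^C(1/\varepsilon)$ of its single-harmonic value for all time. Apart from a fraction of the same size, locked oscillators end in the cluster they would have reached without the extra harmonics. For positive initial densities, the mass that has yet to switch clusters at time $t$ is of exact order $t^{-2}$.

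## I. Introduction

Weakly coupled limit-cycle oscillators can be described by their phases alone [1]. If the $q$th harmonic dominates the coupling, the synchronized oscillators split into $q$ clusters, as seen for $q=2$ in electrochemical experiments [2]. Measured coupling functions also contain other harmonics. We therefore study, for infinitely many oscillators,
$$\dot\theta=\omega+\langle H(\theta'-\theta)\rangle,\qquad H(\theta)=K\sin q\theta+\varepsilon h(\theta).\tag{1}$$
Here $q\ge2$, $h$ is a real trigonometric polynomial, and $\langle\cdot\rangle$ averages over the population $\theta'$. The frequency density is $g(\omega)=\Delta/[\pi(\omega^2+\Delta^2)]$.

Skardal, Ott and Restrepo [3] analyzed the *pure model* $\varepsilon=0$. Using the Ott–Antonsen ansatz [4], they found a closed equation for the degree of cluster synchrony. They showed that the cluster asymmetry remembers the initial data and proposed using it to store information (see also [5]). They left couplings with several harmonics open, stating without proof that the pure model approximates them well when one harmonic dominates. On long time scales this is not evident. The asymmetry is neutrally stable, and the extra harmonics make the clusters inequivalent, so a slow leak could erase the memory.

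For several harmonics, Daido [6] and Komarov and Pikovsky [7] constructed multibranch steady states, whose stability was tested by simulation. Tokunaga's recent reductions [8] are approximate away from uniformly rotating states, and the stability results of [9] concern noisy oscillators. Without noise, Landau damping has been proved near incoherence [10] and, for one harmonic, near partially locked states [11]. Dietert and Fernandez [12, Sec. 6] list asymptotic stability of partially locked states with several harmonics as open.

In this paper we prove that solutions of Eq. (1) converge to multibranch states and that their memory is permanent. Two effects must be controlled. Each branch of locked oscillators ends at a saddle-node, where relaxation is arbitrarily slow. Also, the drifting oscillators never approach their steady distribution in norm, so they can produce echoes [13]. We treat the drifting oscillators in action-angle variables, as is done for the Vlasov equation [14], with estimates that remain uniform up to the saddle-nodes.

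Section II describes the pure model and states the result. Section III gives the response to a prescribed driving field. Section IV closes the feedback loop and treats switching. Section V is a discussion. The appendices contain the estimates on characteristics.

## II. Description of the $q$-cluster state

Initial phases and frequencies have the law $p(\theta_0,\omega)g(\omega)\,\nu(d\theta_0)\,d\omega$. Here $\nu$ is any probability measure on the circle, $p\ge0$, $\int p\,d\nu=1$, and $p$ and each of its $\omega$-derivatives are bounded. This includes all data with independent phases and frequencies.

The order parameters are $r_k=\langle e^{ik\theta}\rangle$, and a superscript $0$ refers to the pure model with the same data. We assume $K>2\Delta$ and put $\rho=\sqrt{1-2\Delta/K}$ and $b=K\rho$. Constants $C$, $c$, and those implied by $\lesssim$, do not depend on $\varepsilon$ or $t$ and may change from line to line. We write $\hat\varepsilon=\varepsilon\log^C(1/\varepsilon)$.

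Lift the phases to $\mathbb R$. For any field $V$, the characteristics $\dot\theta=\omega+V(\theta,t)$ with fixed $\theta_0$ satisfy
$$\theta_\omega(t)=\int_0^tJ(t,s)\,ds>0,\qquad J(t,s)=\exp\int_s^tV_\theta .\tag{2}$$
If two fields satisfy $|V-\tilde V|\le d$, then
$$\tilde\theta(t;\omega-d)\le\theta(t;\omega)\le\tilde\theta(t;\omega+d).\tag{3}$$

### A. Symmetric dynamics

Call a field *pure* if it has the form $V=K\,\mathrm{Im}(R(t)e^{-iq\theta})-\dot\psi(t)$. Then $z=e^{iq\theta}$ obeys a Riccati equation, whose flow consists of Möbius maps [15]:
$$\dot z=iq(\omega-\dot\psi)z+\tfrac{qK}{2}(R-\bar Rz^2).\tag{4}$$
Let $a(t)$ solve Eq. (4) with $\omega=i\Delta$ and $a(0)=0$. The following is a quantitative form of the attraction property in [4].

**Lemma 1.** For a bounded pure field, $e_V=\langle z\rangle-a$ is $O((1+t)^{-4})$. If two such fields differ by at most $d$ on $[0,t]$, their values of $e_V(t)$ differ by $O(d(1+t)^{-3})$.

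*Proof.* For $\mathrm{Im}\,\omega\ge0$, the flow $z(t;z_0)$ preserves the closed unit disk and is analytic in $\omega$. Hence $\int g\,z(t;0)\,d\omega=a$, and $e_V=\langle m\rangle$ with $m=z(t;z_0)-z(t;0)$. Subtracting the two equations shows that $e^{-iq\omega t}m$ is bounded and analytic in the upper half-plane. So $m$ integrates to zero against any integrable function with Fourier support in $[-t,t]$.

For $t\ge1$, smooth $gp$ in $\omega$ at scale $1/t$, using a Schwartz kernel whose Fourier transform is supported in $[-1,1]$ and equals one near zero. By Taylor's formula the smoothing error is $O(t^{-4}g)$. Since $|m|\le2$, the first claim follows.

For the second, Eq. (3) and monotonicity in $\omega$ give $\int g|z-\tilde z|\,d\omega\lesssim dt$ when $|z_0|=1$. The same holds for $z_0=0$ by the mean value property. Use this bound in place of $|m|\le2$. For $t\le1$ both claims are immediate. ∎

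In the pure model $R=r_q^0$ and $\psi=0$, so
$$\dot a^0=\tfrac{qK}{2}a^0(\rho^2-|a^0|^2)+O(t^{-4}).$$
This is the equation of Ref. [3] with a decaying error. Thus either $r_q^0\to0$ or, after a rotation,
$$r_q^0(t)=\rho+O(t^{-3}).\tag{5}$$
We assume the synchronizing alternative (5). The pure mean field $V^0$ then tends to $W^0=-b\sin q\theta$.

### B. Steady states and main result

For a static field $W$, put $v=\omega+W(\theta)$. The *locked band* is $[\omega_-,\omega_+]=[-\max W,-\min W]$, and the *fold frequencies* are the critical values of $-W$. The steady states that concern us are
$$f(d\theta\,|\,\omega)=\begin{cases}\sum_jc_j(\omega)\,\delta_{\theta_j(\omega)},&\omega_-<\omega<\omega_+,\\ \text{const}\cdot d\theta/|v|,&\text{otherwise,}\end{cases}\tag{6}$$
where $\theta_j(\omega)$ are the stable zeros of $v$. The weights may depend on $\omega$, as in [7]. Such a state solves Eq. (1), rotating at frequency $\Omega$, if $W=\langle H(\theta'-\cdot)\rangle-\Omega$.

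By Proposition 2 below, the pure solution converges to a state (6) with $W=W^0$. Let $w^0(\theta)=\langle h(\theta'-\theta)\rangle$ in this limit. Our genericity condition is:

**(G)** Among the $q$ minima of $W^0$, the smallest value of $w^0$ occurs only once. Among the $q$ maxima, the largest value occurs only once.

**Theorem.** Assume Eq. (5) and (G). For all sufficiently small $\varepsilon>0$ there is a phase $\psi(t)$ such that the following hold in the frame $\theta\mapsto\theta-\psi(t)$, where the order parameters are $R_k=r_ke^{-ik\psi}$.

1. For each $k$ and all $t\ge0$, $|R_k(t)-r_k^0(t)|\lesssim\hat\varepsilon$. Also $|\dot\psi|\lesssim\hat\varepsilon$.
2. The distribution converges weakly to a state (6) that solves Eq. (1) with some frequency $\Omega$. Moreover,
$$|\dot\psi-\Omega|\lesssim t^{-2},\qquad |R_k(t)-R_k(\infty)|\lesssim t^{-2}\log^C(1/\varepsilon).$$
3. Outside a set of mass $O(\hat\varepsilon)$, an oscillator locks if and only if it locks in the pure model, and its two limiting phases differ by $O(\hat\varepsilon^{1/2})$. In particular it ends in the same cluster.
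4. Let $S(t)$ be the mass of oscillators that eventually lock but, at some time $s\ge t$, lie farther than $\pi/(2q)$ from their final phase. Then $S(t)\lesssim t^{-2}$. If the initial phase density is bounded below by a positive constant, then also $S(t)\ge ct^{-2}$ for all sufficiently large $t$.

Without (G), statement 1 still holds for $t\le\exp(\varepsilon^{-c})$.

To see that (G) is generic, fix the law of $(q\theta_0,\omega)$, which determines $V^0$. Then $w^0$ is an affine function of the remaining data, and (G) can fail only on finitely many affine equations. These are nontrivial if $h$ has a harmonic coprime to $q$. Indeed, shifting initial phases by $2\pi/q$ near one frequency moves those oscillators to the next cluster. This changes each difference of values of $w^0$ by a multiple of a nonzero trigonometric polynomial in the locked phase.

For example, take $q=2$, $h=\pm\sin\theta$, and the data of Ref. [3], $P(2\theta)(1+A\cos\theta)$, where $P$ is the Poisson kernel of radius $\rho$ and $0<A\le1$. Then $r_2^0\equiv\rho$. The basin of the cluster near $0$ consists of an arc symmetric about $0$ and an arc symmetric about $\pm\pi/2$. The integral of $P(2\theta)\cos\theta$ is positive on the first and zero on the second. With reflection symmetry this gives $r_1^0(\infty)>0$. Hence $w^0=\mp r_1^0(\infty)\sin\theta$, and (G) holds.

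## III. External driving

We now prescribe the field. Fields are real trigonometric polynomials in $\theta$ of a fixed degree, continuous in $t$, and $\|\cdot\|$ is the $C^3$ norm. For functions of time, put
$$\|y\|_*=\sup_t\|y(t)\|+\sup_{t<t'}t^2\|y(t)-y(t')\|.$$

Fix $M$ and $t_0\ge1$. Call $V$ *admissible* if $\|V(t)\|\le M$ for all $t$ and
$$\|V(t)-W^0\|\le\delta,\qquad\|V(t)-V(t')\|\le\delta t^{-2}\qquad(t_0\le t\le t').$$
The small constant $\delta$ depends only on $W^0$ and is fixed in Appendix A. Admissible fields form a convex set. Write $W=V(\infty)$ and $u=V-W$.

Let $\gamma\ge0$ be the smaller of two gaps: that between the two lowest local minima of $W$, and that between its two highest local maxima. Put
$$\ell(t)=\log^C\big(2+\min(t,1/\gamma)\big).$$
For a smooth periodic $\phi$, let $F_V(t)=\langle\phi(\theta(t))\rangle$.

**Proposition 2.** The following hold uniformly over admissible fields.

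(a) Almost every oscillator in the locked band converges to a stable zero of $v$. If $F_V(\infty)$ is the average of $\phi$ in the resulting state (6), then $|F_V(t)-F_V(\infty)|\lesssim t^{-2}\ell(t)$.

(b) If $\sup_t\|V-\tilde V\|\le d\le1/2$, then $\sup_t|F_V-F_{\tilde V}|\lesssim d\log^C(1/d)$.

(c) Let $\phi=e^{iq\theta}$, let $\tilde V$ be pure, and let $\|V-\tilde V\|_*\le\eta$. Then $e=F_V-F_{\tilde V}$ satisfies
$$t^2|e(t)-e(\infty)|\le o(1)+C\eta\,\ell(t),$$
where $\ell$ refers to $V$ and $o(1)\to0$ as $\eta\to0$, uniformly in $t$.

The proof is in Appendices A–C. Part (a) suffices for the harmonics multiplied by $\varepsilon$. Part (c) supplies the smallness needed for the dominant harmonic.

## IV. Transient dynamics and switching

### A. Proof of statements 1 and 2

Define the frame by $\psi(0)=0$ and $\dot\psi=\mathrm{Im}(R_q-r_q^0)$. In this frame the field is $V=\tilde V+\varepsilon w$, where
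$$\tilde V=K\,\mathrm{Im}(R_qe^{-iq\theta})-\dot\psi,\qquad w=\langle h(\theta'-\theta)\rangle .$$
The field is bounded and Lipschitz, so the solution is global. On bounded time intervals it differs from the pure solution by $O(\varepsilon)$, by Gronwall's inequality.

By Eq. (5), we can choose $t_0$ so that $V^0$ is admissible with $\delta/4$ in place of $\delta$. Suppose that on $[0,T]$, with $T\ge t_0$,
$$\|R_q-r_q^0\|_*\le\delta_1,\qquad\|w\|_*\le\varepsilon^{-1/2},\tag{7}$$
where $\delta_1$ is a small constant. For small $\varepsilon$ this holds at $T=t_0$. We show that both inequalities improve strictly, uniformly in $T$. Extend $V$, $\tilde V$ and $V^0$ as constants in time after $T$. All three are then admissible.

*Reduced equation.* Let $a$ correspond to $\tilde V$, and put $y=a-a^0$. With $\phi=e^{iq\theta}$,
$$R_q-r_q^0=y+e,\qquad e=e_1+e_2,\qquad e_1=F_V-F_{\tilde V},\qquad e_2=e_{\tilde V}-e_{V^0}.$$
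Let $d(t)=\sup_{s\le t}|R_q-r_q^0|$. Proposition 2(b) and Lemma 1 give
$$|e_1|\lesssim\hat\varepsilon,\qquad |e_2(t)|\lesssim(1+t)^{-3}d(t).\tag{8}$$
By Eqs. (4) and (5),
$$\dot y=\mathcal N(y,e)+O\big((1+t)^{-3}(|y|+|e|)\big),\qquad y(0)=0,$$
where $\mathcal N$ is a polynomial, $\mathcal N(0,0)=0$, and
$$\mathcal N(y,0)=-qK\rho^2\,\mathrm{Re}\,y-iq\rho\,\mathrm{Im}\,y+O(|y|^2).$$

The linear part is exponentially stable, and $\sup|e|\lesssim\hat\varepsilon+\delta_1$ is small. Variation of constants therefore gives $\sup|y|\lesssim\sup|e|$. An increment $y(t+\tau)-y(t)$ obeys a small perturbation of the same stable linear equation, with forcing $O((1+t)^{-2}\|e\|_*)$. Hence
$$\|y\|_*\lesssim\|e\|_*.\tag{9}$$

*Uniform closeness.* By Eq. (8), for any $t_1$,
$$d(T)\lesssim\hat\varepsilon+d(\min(t_1,T))+t_1^{-3}d(T).$$
Fix $t_1$ large enough to absorb the last term. The middle term is then $O(\varepsilon)$, so $d(T)\lesssim\hat\varepsilon$. Thus $\|V-V^0\|\lesssim\hat\varepsilon$, and Proposition 2(b) gives statement 1 on $[0,T]$.

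*The gap.* The field $\tilde V(T)$ has $q$ equal minima and $q$ equal maxima. Adding $\varepsilon w(T)$ shifts each critical value by $\varepsilon$ times the value of $w(T)$ there, up to $O(\varepsilon^2)$. By statement 1, $w(T)\to w^0$ as $T\to\infty$ and $\varepsilon\to0$. So (G) gives $\gamma\ge c\varepsilon$ once $T$ exceeds a fixed constant. Consequently, for every $T$, $\ell(t)\lesssim\log^C(1/\varepsilon)$ on $[0,T]$.

Without (G), we still have $\ell(t)\lesssim\varepsilon^{-1/4}$ on $[0,T]$ if $T\le\exp(\varepsilon^{-c})$ with $c$ small. This weaker bound is all that the next step uses.

*Improvement.* Proposition 2(a) gives $\|w\|_*\lesssim\varepsilon^{-1/4}$ on $[0,T]$. Proposition 2(c), with $\eta=\varepsilon^{1/2}$, gives $\|e_1\|_*\to0$ there as $\varepsilon\to0$. Also $\|e_2\|_*\lesssim\hat\varepsilon$. By Eq. (9), $\|R_q-r_q^0\|_*\to0$.

Both inequalities in (7) have improved. By continuity they hold for all $T$, or for $T\le\exp(\varepsilon^{-c})$ without (G). This proves statement 1.

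Under (G), the actual field is therefore admissible with $\gamma\ge c\varepsilon$. Proposition 2(a) gives the rate for $R_k$, and Eqs. (5) and (7) give the rate for $\dot\psi$. The proof of (a) is unchanged if $p$ is multiplied by a smooth compactly supported function of $\omega$, which gives weak convergence. Passing to the limit in $V=\langle H(\theta'-\cdot)\rangle-\dot\psi$ gives self-consistency. This proves statement 2.

### B. Proof of statements 3 and 4

Let $d=\sup\|V-V^0\|\lesssim\hat\varepsilon$. The endpoints of the two locked bands differ by at most $d$. For fixed $\theta_0$ and almost every $|\omega|<b$,
$$\theta^0(\infty;\omega)=q^{-1}[\arcsin(\omega/b)+2\pi j(\omega)].$$
The integer $j(\omega)$ is nondecreasing by Eq. (2), and has uniformly bounded range by Eq. (A2). So $j(\omega-d)=j(\omega+d)$ outside a set of measure $O(d)$. There Eq. (3) gives $|\theta(\infty)-\theta^0(\infty)|\lesssim\sqrt d$, which proves statement 3.

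The upper bound in statement 4 follows from Eq. (A3). The core and the exceptional sets defined there have total mass $O(t^{-2})$, and all other locked oscillators stay within $O(1/t)$ of their limits.

For the lower bound, take a local minimum $\theta_j$ of $W$ that is not global. One exists because $q\ge2$ and $\gamma>0$. Let
$$0<\omega+W(\theta_j)<\kappa/(2t^2),$$
with $\kappa$ as in Appendix A. For large $t$ these frequencies lie in the locked band, but $v>0$ between the two maxima adjacent to $\theta_j$.

A fixed positive fraction of these oscillators lie in $(\theta_j-\pi/(2q),\,\theta_j-\pi/(4q))$ at time $t_0$. They cannot leave this arc backwards. The barrier of Appendix A keeps them below $\theta_j$ until time $t$. They eventually lock beyond the next maximum, which is more than $\pi/(2q)$ past $\theta_j$. Hence $S(t)\ge ct^{-2}$. ∎

## V. Discussion

We have shown that cluster synchrony, and the information held in cluster asymmetry, survive weak additional harmonics forever. The description of Ref. [3] is accurate to within $\varepsilon\log^C(1/\varepsilon)$ uniformly in time, and the true solution settles on a multibranch state.

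The extra harmonics do cause some spontaneous switching. They separate the fold frequencies of the clusters, so oscillators just outside one branch linger there before moving to another. This process involves little mass and dies out as $t^{-2}$.

The result is perturbative in $\varepsilon$, with a threshold that depends on the initial data, and we have not optimized the logarithms. Harmonics of comparable size, other frequency densities, and finite populations remain open. So does the behavior after time $\exp(\varepsilon^{-c})$ when (G) fails, as it does for exactly symmetric clusters.

## Appendix A: Characteristics near the locked band

Throughout the appendices $V$ is admissible, $\theta_0$ is fixed, and bounds are uniform in $\theta_0$. By the symmetry $(\theta,\omega)\mapsto(-\theta,-\omega)$, it suffices to treat the upper edge of the band.

Take $\kappa$ small in terms of $W^0$, and put $\delta=\kappa^2$. Then $W$ has $q$ nondegenerate minima and $q$ nondegenerate maxima. Uniformly in $\omega$, the set $\{|v|\le m\}$ has length $O(\sqrt m)$, so
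$$\int_{|v|\ge m}\frac{d\theta}{|v|}\lesssim m^{-1/2}.\tag{A1}$$

**1. Barrier.** Let $\theta_j$ be a local minimum and $x=\omega+W(\theta_j)$. On the curve $\theta=\theta_j-\kappa/s$, with $s\ge t_0$, the velocity is at most $x+C\kappa^2/s^2$. This is less than the velocity $\kappa/s^2$ of the curve as long as $xs^2\le\kappa/2$. Until then no orbit crosses the curve from below. (This is a Riccati form of Kneser's nonoscillation criterion.)

Apply this at the global minimum. If $x>0$, then $|u|\lesssim x$ once the barrier expires, so each later turn takes time at least $cx^{-1/2}$. Together with the mirror argument, this gives
$$\sup_{s\le t}|\theta(s)-\theta_0|\lesssim1+t\sqrt x\tag{A2}$$
whenever $\omega$ is within distance $x\le1$ of the locked band.

**2. Decomposition.** Fix a large constant $B$, and let $t$ be large. Split the frequencies into three parts.

- *Blocks.* Use a smooth partition of unity on $x=\omega-\omega_+>0$. Its pieces are supported in dyadic intervals $[X,4X]$ for $X\le1$, and in unit intervals beyond.
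- *Shells.* These consist of locked frequencies whose distance from the nearest fold frequency lies in $[X,2X]$, with $X$ dyadic.
- *Core.* Keep only the dyadic blocks and shells with $X\ge Bt^{-2}$. The remainder lies within $4Bt^{-2}$ of the fold frequencies.

**3. Shells.** In a shell, $|W'|\gtrsim\sqrt X$ on $\{|v|\le X/2\}$. This set consists of intervals of length $O(\sqrt X)$, each around one stable or unstable zero of $v$.

After time $t/4$ we have $|u|\le X/4$. Stable intervals then trap orbits, and unstable intervals cannot be entered. By Eq. (A1), the time spent between intervals is $O(X^{-1/2})\le t/4$. Thus an orbit either stays in an unstable interval throughout $[t/4,t/2]$, or lies in a stable interval from time $3t/4$ on.

Call the first case *exceptional*. In it, Eq. (2) gives $\theta_\omega(t/2)\gtrsim X^{-1/2}e^{c\sqrt Xt}$. Also $W(\theta(t/2))$ is within $3X$ of a critical value, which by Eq. (A2) confines $\theta(t/2)$ to a set of length $O(\sqrt X)$. In the second case, the distance to the zero contracts at rate $c\sqrt X$ and is forced by $u$. Therefore
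$$|\{\text{exceptional }\omega\}|\lesssim Xe^{-c\sqrt Xt},\qquad
\sup_{s\ge t}|\theta(s)-\theta(\infty)|\lesssim\sqrt Xe^{-c\sqrt Xt}+\frac{t^{-2}}{\sqrt X}\ \text{ otherwise}.\tag{A3}$$
Letting $t\to\infty$ shows that almost every locked orbit converges to a stable zero.

Summing over $X$, the shells with $X\le X_0$ contribute
$$O\big(t^{-2}(e^{-c\sqrt B}+\sqrt{X_0})\big)\tag{A4}$$
to $F_V(t)-F_V(\infty)$.

**4. Core.** The core always contributes $O(Bt^{-2})$. In the setting of Proposition 2(c), we claim that for fixed $B$ it contributes $o(t^{-2})$ as $t\to\infty$ and $\eta\to0$. Constants in this paragraph depend on $B$.

Let $m=B_1t^{-2}$ with $B_1$ large. Where $|v|\ge m$, the motion during $[t/2,t]$ is monotone with speed comparable to $|v|$. By Eqs. (A1) and (A2), this cannot last for the whole interval.

Suppose $|v(\theta(t))|\ge2m$, and let $s$ be the last time at which $|v|=m$. On $[s,t]$,
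$$\frac{d}{d\sigma}\log|v|=V_\theta-u_\theta+\frac{W'u}{v}.$$
The last two terms have bounded integrals, because $\int|W'|v^{-2}|d\theta|\lesssim1/m$. So $J(t,\sigma)\asymp|v(\theta(t))/v(\theta(\sigma))|$.

Since $W$ is within $\eta$ of a pure field, $|W'|\lesssim\sqrt\eta+1/t$ where $|v|\le2m$. Integrating Eq. (2) over the passage from $|v|=m$ to $|v|=2m$ gives
$$\theta_\omega(t)\gtrsim|v(\theta(t))|\int\frac{|d\theta|}{v^2}\gtrsim\frac{t^2|v(\theta(t))|}{\sqrt\eta+1/t}.$$
By Eq. (A2), $\int_{\rm core}\theta_\omega\,d\omega\lesssim1$. Hence $\int_{\rm core}|v(\theta(t))|\,d\omega=o(t^{-2})$.

Finally, let $\phi_+$ be the common value of $\phi=e^{iq\theta}$ at the minima of $\tilde W=\tilde V(\infty)$. Then $|\phi-\phi_+|^2\lesssim|v|+\eta+t^{-2}$ in the upper core. In the limit state (6), the mean of $|v|$ at each core frequency is $O(1/t)$. The claim follows from the Cauchy–Schwarz inequality.

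## Appendix B: Drifting characteristics

**1. Coordinates.** Consider a dyadic block. All estimates hold on the larger interval $x\in[X/2,8X]$. Put $N=X^{-1/2}$, and write $A_1\preceq A_2$ for $A_1\lesssim A_2\log^C(2N)$. We have
$$|v_\theta|\lesssim\sqrt v,\qquad\oint v^{-k}d\theta\asymp N^{2k-1}\quad(k\ge1),\qquad\oint v^{-1/2}d\theta\preceq1 .$$
Let $\varpi=2\pi/\oint v^{-1}d\theta$ be the mean frequency, and set
$$\xi=N\varpi,\qquad\alpha=\Theta(\theta,\xi)=\varpi\int_0^\theta\frac{d\theta'}{v},\qquad s=t/N .$$
Then $\xi\asymp1$. The function $x/X$ of $\xi$ has bounded derivatives, and its first derivative is comparable to one.

Let $S^k$ be the class of periodic functions with
$$|\partial_\theta^j\partial_\xi^l\Phi|\preceq(N\sqrt v)^kv^{-j/2}\quad\text{for all }j,l.$$
Since $N\sqrt v\gtrsim1$, these classes increase with $k$. Differentiating the definition of $\Theta$ gives $\Theta_\xi\in S^0$. The derivatives in the coordinates $(\alpha,\xi)$ are
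$$D_\alpha=(Nv/\xi)\,\partial_\theta,\qquad D_\xi=\partial_\xi-\Theta_\xi D_\alpha ,$$
and both map $S^k$ to $S^{k+1}$.

Means are taken in $\alpha$. Since $N\sqrt v\,d\alpha=\xi v^{-1/2}d\theta$, the mean of $\Phi\in S^1$ lies in $S^0$. If that mean vanishes, the zero-mean primitive $D_\alpha^{-1}\Phi$ also lies in $S^0$.

The Fourier coefficients of $G\in S^0$ satisfy
$$|G_n|+\frac{|\partial_\xi G_n|}{1+|n|}\preceq\zeta_n:=\frac1{1+|n|}\min\Big(1,\frac N{1+|n|}\Big).\tag{B1}$$
Indeed, for $n\ne0$, one integration by parts gives $G_n=(2\pi in)^{-1}\oint G_\theta e^{-in\Theta}d\theta$. A second replaces $G_\theta$ by $\partial_\theta D_\alpha G/(in)$, whose size is $\preceq N/|n|$. Both formulas can be differentiated in $\xi$ at fixed $\theta$.

The equation of motion becomes
$$\frac{d\alpha}{ds}=\xi+U,\qquad U=\frac{\xi u}{v}=s^{-2}\sum_ku_k(s)Z_k,\qquad Z_k=\frac{\xi Xe^{ik\theta}}{v}\in S^{-2}.$$
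The sum is finite, and $|u_k|\lesssim1$ for $s\ge1$. The bounds on $Z_k$ and $\Theta_\xi$ contain no logarithms. So the $(\alpha,\xi)$-derivatives of $U$ are $O(s^{-2})$ up to order two, and $O(Ns^{-2})$ at order three.

For unit blocks everything below holds with $N=1$, with $N\sqrt v$ and $v^{-j/2}$ replaced by one, and with $d\omega\asymp d\xi$. There $\xi/v$ has bounded derivatives, and the factor $g$ makes the bounds summable over blocks.

**2. Initial layer.** Primes now denote $d/d\xi$ along orbits at fixed time. We claim that $\alpha'$ and $\alpha''$ are bounded at $s=1$. This is clear if $N\le t_0$.

Otherwise, in the original time $t\ge t_0$, put
$$\hat v=v+\kappa^2t^{-2},\qquad P=\theta_\omega/\hat v,\qquad Q=\theta_{\omega\omega}/\hat v-v_\theta P^2 .$$
The variational equations give
$$\dot P=\Gamma P+1/\hat v,$$
$$\dot Q=\Gamma Q+P^2\big[u_{\theta\theta}\hat v+v_{\theta\theta}(\kappa^2t^{-2}-u)-v_\theta\Gamma\big]-2v_\theta P/\hat v,$$
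where
$$\Gamma=u_\theta+\frac{v_\theta(\kappa^2t^{-2}-u)+2\kappa^2t^{-3}}{\hat v}.$$
For small $\kappa$ we have $\Gamma\le5/(2t)$. Also $|\Gamma|\lesssim t^{-2}\hat v^{-1/2}$, so the bracket is $O(t^{-2})$. It follows that $P\lesssim t^3$, and then that $|Q|\lesssim t^5$.

At $t=N$ we have $\hat v\asymp v$. Therefore
$$\theta_\omega\lesssim vN^3,\qquad|\theta_{\omega\omega}-v_\theta\theta_\omega^2/v|\lesssim vN^5 .$$
Since $\Theta_\theta\asymp1/(Nv)$, the chain rule gives $|d^k\alpha/d\omega^k|\lesssim N^{2k}$ for $k=1,2$. This proves the claim.

**3. Later times.** Put $\beta=\alpha-\xi s$. Differentiating the equation of motion gives, for $s\ge1$,
$$|\partial_s\beta|\lesssim s^{-2},\qquad|\partial_s\beta'|\lesssim s^{-1},\qquad|\beta'|\lesssim\log2s,\qquad|\beta''|\lesssim s.\tag{B2}$$
Let $\nabla_y$ denote a difference in $\xi$ with small step $y$. Comparing $\beta(s)$ with $\beta(\min(s,1/y))$ gives, uniformly in $s$,
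$$|\nabla_y\beta|\lesssim y\log(2/y),\qquad|\nabla_y^2\beta|\lesssim y.\tag{B3}$$

Let $\tau=t/N\ge\sqrt B$ be the final time. For large $B$, we have $\Theta_\theta\theta'=\alpha'-\Theta_\xi\asymp\tau$ at this time. As $\xi$ crosses the block, $\theta$ makes $O(\tau)$ turns. Changing variables from $\xi$ to $\theta$ shows that $\int|\Phi|\,d\xi\preceq1$ for $\Phi\in S^1$. Here and below, functions are evaluated at $(\alpha(\tau),\xi)$ unless stated otherwise.

Let $\Phi\in S^1$ have zero mean, put $G=D_\alpha^{-1}\Phi$, and let $\chi(\xi)$ be compactly supported in the block. Integration by parts gives
$$\int\chi\Phi\,d\xi=-\int\Big(\frac\chi{\alpha'}\Big)'G\,d\xi-\int\frac{\chi}{\alpha'}D_\xi G\,d\xi .\tag{B4}$$
Consequently
$$\Big|\int\chi\Phi\,d\xi\Big|\preceq\tau^{-1}\|\chi\|_{C^1}.\tag{B5}$$

**4. Echo estimate.** Let $G,\tilde G\in S^0$, with $G$ of zero mean. Let $\|\chi\|_{C^1}\lesssim1$ and $j\in\{0,1,2\}$. We claim
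$$\int_1^\tau\Big|\int\chi\,G(\alpha(\tau),\xi)\,\tilde G(\alpha(s),\xi)\Big(\frac{\beta'(s)}s\Big)^jd\xi\Big|\,ds\preceq1.\tag{B6}$$

Expand $G$ and $\tilde G$ in Fourier series. The term $(n,m)$, with $n\ne0$, is $\zeta_n\zeta_m\hat b_s(n\tau+ms)$. Here $\hat b(\sigma)=\int b\,e^{i\sigma\xi}d\xi$ and
$$b_s=\chi\,\frac{G_n\tilde G_m}{\zeta_n\zeta_m}\Big(\frac{\beta'(s)}s\Big)^je^{i[n\beta(\tau)+m\beta(s)]}.$$
Put $L=|n|+|m|$ and $\Lambda=L\log^2(2L)$. By Eqs. (B1) and (B2), the factor before the exponential has size $\preceq1$ and Lipschitz constant $\preceq L$. By Eq. (B3), the second difference of the exponential is at most a constant times
$$\min\big(1,\;Ly+L^2y^2\log^2(2/y)\big)\lesssim\Lambda y .$$
Thus $|\nabla_y^2b_s|\preceq\Lambda y$.

Taking $y=\pi/|\sigma|$ gives $|\hat b_s(\sigma)|\preceq\Lambda/|\sigma|$. Plancherel's theorem and Cauchy–Schwarz on dyadic ranges of $\sigma$ (Bernstein's argument) give $\|\hat b_s\|_{L^1}\preceq\Lambda$.

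If $|m|\le|n|/2$, then $|n\tau+ms|\gtrsim L\tau$, and the time integral is $\preceq\Lambda/L$. Otherwise $|m|\asymp L$, and the resonant time $s_*=-n\tau/m$ satisfies $|s_*|\ge\tau/L$. Times with $|s-s_*|\ge\tau/(2L^2)$ contribute $\preceq(\Lambda/L)\log2L$.

The remaining times in $[1,\tau]$, if any, form an interval of length at most $\tau/L^2$ on which $s\asymp s_*$. Fix $s_1$ in it. By Eq. (B2),
$$|b_s-(s_1/s)^jb_{s_1}|\preceq L/s_1\lesssim L^2/\tau .$$
So this interval contributes $\preceq1+\|\hat b_{s_1}\|_{L^1}/|m|\preceq\Lambda/L$. Finally $\sum_{n,m}\zeta_n\zeta_m\log^3(2L)\preceq1$, which proves Eq. (B6).

**5. Mixing.** We show that, for zero-mean $\Phi\in S^1$ and $\|\chi\|_{C^2}\lesssim1$,
$$\Big|\int\chi\Phi\,d\xi\Big|\preceq\tau^{-2}.\tag{B7}$$
Apply Eq. (B4), and then Eq. (B5) to the terms with amplitudes $\chi/\alpha'$ and $\chi'/\alpha'$. The only term left is $\tau^{-2}\int\chi_1G\,\alpha''d\xi$, where $\chi_1=\chi\tau^2/\alpha'^2$ is bounded in $C^1$.

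Let $\hat J(s)=\exp\int_s^\tau U_\alpha$. Then $\hat J=1+O(1/s)$ and $|\hat J'|\lesssim\log(2\tau/s)$. The variational equation gives
$$\alpha''(\tau)=\hat J(1)\alpha''(1)+\int_1^\tau\big[U_{\alpha\alpha}\alpha'^2+E\big]ds,$$
$$E=(\hat J-1)U_{\alpha\alpha}\alpha'^2+\hat J\,(2U_{\alpha\xi}\alpha'+U_{\xi\xi}).$$
We bound the three contributions to $\int\chi_1G\,\alpha''d\xi$.

- The initial term is bounded, so it contributes $\preceq1$.
- We have $U_{\alpha\alpha}\alpha'^2=(1+\beta'/s)^2\sum_ku_kD_\alpha^2Z_k$ with $D_\alpha^2Z_k\in S^0$. By Eq. (B6), this contributes $\preceq1$.
- We have $|E|\lesssim1/s$ and $|E'|\lesssim N+\log(2\tau/s)$. By Eq. (B5), this contributes
$$\preceq\int_1^\tau\min\Big(\frac1s,\frac{N+\log(2\tau/s)}\tau\Big)ds\preceq1 .$$

This proves Eq. (B7).

Now $d\omega\asymp X\,d\xi$ and $X\tau^{-2}=t^{-2}$. Every smooth $\phi$ lies in $S^1$. If, for some constant $\phi_c$ and some $A\ge1$,
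$$|\phi-\phi_c|\le A\sqrt{W-\min W},\tag{B8}$$
then $(N/A)(\phi-\phi_c)$ also lies in $S^1$. Hence a block contributes
$$\preceq t^{-2}\min(1,A/N)\tag{B9}$$
to $F_V(t)-F_V(\infty)$, where $A=\infty$ is allowed.

**6. Dependence on the field.** Perturb $V$ to $V+\lambda V_1$ with $\sup_t\|V_1\|\le d$, and differentiate at $\lambda=0$ with the coordinates fixed. Equation (2) gives $|\theta_\lambda|\le d\,\theta_\omega$. So $Y=\Theta_\theta\theta_\lambda$ satisfies $|Y(1)|\lesssim dN^2$, by part 2, and
$$Y(\tau)=\hat J(1)Y(1)+dN^2Y_1,\qquad Y_1=\int_1^\tau\hat J\sum_k\tilde u_k(s)Z_k\,ds,\qquad|\tilde u_k|\lesssim1 .$$
The block contributes $N^{-2}\int\chi\,(D_\alpha\phi)\,Y\,d\xi$ to $\partial_\lambda F$. The first term of $Y$ gives $\preceq d$.

For the second term, $|Y_1|\lesssim\tau$ and
$$Y_1'=\int_1^\tau s\sum_k\tilde u_kD_\alpha Z_k\,ds+O(\tau\log2\tau).$$
Apply Eq. (B4) with amplitude $\chi Y_1$ and $\Phi=D_\alpha\phi$. The term containing the displayed integral is $\preceq1$, by Eq. (B6) with $j=0$. All other terms are $\preceq\log2\tau$. Thus the block contributes $\preceq d\log2\tau$.

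## Appendix C: Proof of Proposition 2

**Part (a).** Bounded times are trivial. The core and shells contribute $O(t^{-2})$, by Eq. (A4). If $\gamma>0$, Eq. (B8) holds with $A\lesssim\gamma^{-1/2}$, where $\phi_c$ is the value of $\phi$ at the global minimum of $W$. Summing Eq. (B9) over dyadic $N\le t$ and over unit blocks gives $O(t^{-2}\ell(t))$.

**Part (b).** Differentiate along the segment from $\tilde V$ to $V$, which is admissible. The core and shells contribute $O(d)$, by $|\theta_\lambda|\le d\,\theta_\omega$ and Eq. (A2). The blocks contribute $O(d\log^C(2+t))$, by part 6 of Appendix B. This proves (b) for $t\le1/d$. For later times, use (a) to compare with time $1/d$.

**Part (c).** By (b), it suffices to consider $t\to\infty$ and $\eta\to0$ together. Fix a large $B$ and a small $X_0$. The core contributes $o(t^{-2})$, by part 4 of Appendix A. Shells with $X\lesssim X_0$ are bounded by Eq. (A4).

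For the blocks with $X\le X_0$, note that the minima of $W$ are within $O(\eta)$ of those of $\tilde W$. So $\phi=\phi_1+\phi_2$, where $\phi_1$ takes equal values at the local minima of $W$ and $\phi_2$ is $O(\eta)$ with all its derivatives. Equation (B8) holds for $\phi_1$ with $A\lesssim1$. These blocks therefore contribute $O(t^{-2}[X_0^{1/3}+\eta\,\ell(t)])$. The same bounds hold for $\tilde V$, with $\phi_2=0$.

Since $B$ and $X_0$ are arbitrary, it remains to show that the other frequencies give contributions for $V$ and $\tilde V$ that differ by $o(t^{-2})$. From now on constants may depend on $X_0$.

*Locked frequencies.* Take those at distance at least $X_0$ from the fold frequencies of $\tilde W$. The exceptional sets are exponentially small. For all other orbits, linearizing about $\theta_\infty=\theta(\infty)$ gives
$$\phi(\theta(t))-\phi(\theta_\infty)=\phi'(\theta_\infty)\int_0^{t/8}e^{W'(\theta_\infty)\sigma}u(\theta_\infty,t-\sigma)\,d\sigma+O(t^{-4}).$$
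For $\tilde V$, the main term is the same in every cluster, by $2\pi/q$-periodicity. For $V$, it differs from that value by $O(\eta t^{-2})$, whichever cluster the orbit reaches.

*Drifting frequencies.* Use the coordinates of Appendix B with $N=1$ on the whole half-line $x\gtrsim X_0$. The amplitude $\chi$ contains the smooth cutoff and the factor $gp\,d\omega/d\xi$. The functions $\chi\phi_n$ and $s^2U_m$ are smooth in $\xi$ and decay rapidly in $n$ and $m$, and the former are integrable with all their derivatives. For $V$ and $\tilde V$ they differ by $O(\eta)$ in these norms. In addition to Eq. (B2), we now have $|\beta'''|\lesssim s^2$.

Define $E_n[\chi](t,\sigma)=\int\chi\,e^{in\beta(t)+i\sigma\xi}d\xi$. The equation for $\beta$ gives
$$E_n[\chi](t,\sigma)=E_n[\chi](1,\sigma)+in\sum_m\int_1^tE_{n+m}[\chi U_m(s)](s,\sigma+ms)\,ds.\tag{C1}$$
Below we suppress polynomial factors in $n$ and $m$, which the rapid decay absorbs. Integration by parts gives
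$$|E_n(s,\sigma)|\lesssim\min\big(1,\ |\sigma|^{-1}\log2s,\ |\sigma|^{-3}s^2\big).$$
Insert this in Eq. (C1). Use the third bound for $s\le|\sigma|/(2+2|m|)$, and the first two for larger $s$. For large $|\sigma|$ the result is $O(\sigma^{-2}\log^2|\sigma|)$, uniformly in $t$. Hence
$$|E_n(s,\sigma)|\lesssim\min\big((1+|\sigma|)^{-3/2},\ |\sigma|^{-3}s^2\big).\tag{C2}$$

The contribution to $F_V(t)-F_V(\infty)$ is $\sum_{n\ne0}E_n[\chi\phi_n](t,nt)$. Apply Eq. (C1) once more. The initial terms are $O(t^{-3})$, and the remaining terms are of three kinds.

1. *Linear response, $m=-n$.* These terms do not contain $\beta$. Their difference between $V$ and $\tilde V$ is
$$\lesssim\eta\int_1^ts^{-2}(1+t-s)^{-3}ds\lesssim\eta t^{-2}.$$

2. *Echoes, $nm<0$ and $|m|>|n|$.* Split the integral at $s=t/(2|m|)$ and use Eq. (C2). Each term is $O(t^{-2})$ times the size of its coefficient $\chi\phi_ns^2U_m$. For $\tilde V$ this coefficient vanishes. Indeed, $e^{iq\alpha}$ is then a Möbius function of $e^{iq\theta}$, and Möbius maps preserve pure fields. So $\phi_n=0$ unless $q$ divides $n$, and $U_m=0$ unless $m\in\{0,\pm q\}$. For $V$, the echoes are therefore $O(\eta t^{-2})$.

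3. *All other terms.* Here $|nt+ms|\ge t$ on $[1,t]$. By Eq. (C2) they are
$$\lesssim\int_1^ts^{-2}\min(t^{-3/2},t^{-3}s^2)\,ds\lesssim t^{-9/4}.$$

The total difference is $O(\eta t^{-2}+t^{-9/4})$, which proves (c). ∎

## References

[1] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).

[2] I. Z. Kiss, Y. Zhai, and J. L. Hudson, Phys. Rev. Lett. **94**, 248301 (2005).

[3] P. S. Skardal, E. Ott, and J. G. Restrepo, Phys. Rev. E **84**, 036208 (2011); arXiv:1107.1511.

[4] E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008); **19**, 023117 (2009).

[5] C. C. Gong and A. Pikovsky, Phys. Rev. E **100**, 062210 (2019).

[6] H. Daido, Phys. Rev. Lett. **77**, 1406 (1996).

[7] M. Komarov and A. Pikovsky, Phys. Rev. Lett. **111**, 204101 (2013); Physica D **289**, 18 (2014).

[8] K. Tokunaga, arXiv:2604.14611; arXiv:2608.27436 (2026).

[9] K. Mun and M. Rosenzweig, arXiv:2602.14954 (2026).

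[10] B. Fernandez, D. Gérard-Varet, and G. Giacomin, Ann. Henri Poincaré **17**, 1793 (2016).

[11] H. Dietert, B. Fernandez, and D. Gérard-Varet, Commun. Pure Appl. Math. **71**, 953 (2018); H. Dietert, arXiv:1707.03475.

[12] H. Dietert and B. Fernandez, Proc. R. Soc. A **474**, 20180467 (2018).

[13] E. Ott, J. H. Platig, T. M. Antonsen, and M. Girvan, Chaos **18**, 037115 (2008).

[14] E. Faou, R. Horsin, and F. Rousset, J. Dyn. Differ. Equ. **33**, 1531 (2021); E. Faou, F. Rousset, and T. Seetohul, arXiv:2609.16998 (2026).

[15] S. A. Marvel, R. E. Mirollo, and S. H. Strogatz, Chaos **19**, 043104 (2009).
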